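# The metaplectic fundamental lemma of Jacquet and Mao by Fourier inversion

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction · 2. The integral $I$ · 3. The metaplectic group · 4. The integral $J$ · 5. Transfer factor · 6. The identity follows from a uniqueness statement

## 1. Introduction

Orthogonal periods are expected to detect the automorphic representations of $\mathrm{GL}_r$ that come from its metaplectic double cover. The comparison of relative trace formulas proposed for this purpose by Jacquet [J1] and Mao [M] requires a local identity between two orbital integrals. Do [D1] proved it in positive characteristic, using perverse sheaves. We give a short local proof that works over every non-archimedean local field of odd residual characteristic.

Let $F$ be such a field, with ring of integers $\mathcal O$, uniformizer $\varpi$, valuation $v$ and residue field of order $q$. Let $\zeta$ be the nontrivial quadratic character of $\mathcal O^*$. Fix an additive character $\Psi$ of conductor $\mathcal O$ and put $e(x)=\Psi(x/2)$. Let $N_r$ be the upper unipotent subgroup of $\mathrm{GL}_r$, $T_r$ the diagonal torus and $w_0$ the antidiagonal permutation matrix. Let $S_r$ be the space of all symmetric matrices, and put $K=\mathrm{GL}_r(\mathcal O)$. All measures give volume $1$ to the integral points.

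For $t=\mathrm{diag}(t_1,\dots,t_r)\in T_r(F)$ write
$$a_i=t_1\cdots t_i,\qquad b_i=t_{i+1}\cdots t_r\qquad(a_0=b_r=1).$$
Let $\kappa:K\to\{\pm1\}$ be the function that splits the Kazhdan–Patterson cover over $K$ (see §3), extended by zero outside $K$. With $\theta(n)=e(\sum_i n_{i,i+1})$, the two integrals are
$$I(t)=\int_{N_r(F)}\mathbf 1_K(n^\top tn)\,\theta^2(n)\,dn,\qquad 
J(t)=\iint_{N_r(F)^2}\kappa(n^{-1}w_0tn')\,\theta(n^{-1}n')\,dn\,dn'.$$
Both vanish unless $a_r$ is a unit. Let $\gamma(a)=\gamma(a,\Psi)$ be the Weil constant (see §2.1), and put
$$\mathfrak t(t)=|a_1\cdots a_{r-1}|^{-1/2}\prod_{j\not\equiv r\ (2)}\zeta(-1)^{v(a_j)}\gamma(-t_j),$$
$$\mathfrak t'(t)=|a_1\cdots a_{r-1}|^{-1/2}\prod_{j\equiv r\ (2)}\zeta(-1)^{v(a_j)}\gamma(-t_j).$$

**THEOREM A.** *For every $r\ge1$ and every $t\in T_r(F)$,*
$$J(t)=\mathfrak t(t)I(t)=\mathfrak t'(t)I(t).$$
*In particular both integrals vanish when $\mathfrak t(t)\neq\mathfrak t'(t)$.*

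The factors printed in [D1] have $\gamma(t_j)$ where ours have $\gamma(-t_j)$. With the conventions of [D1], which we follow, a rank two example forces our sign. Theorem A is equivalent to the printed formula with $\theta^{-1}$ in place of $\theta$ in $J$ (Remark 5.2).

The cases $r=2,3$ are due to Jacquet and Mao. Do's proof follows Ngô's geometric proof [N] of the Jacquet–Ye lemma. It realizes $\kappa$ through determinant lines, deforms both sums over a global field, and compares two intermediate extensions. It also gives an isomorphism of $\ell$-adic complexes underlying the identity, which we neither use nor reprove. Do later transferred the identity to characteristic zero for sufficiently large residual characteristic (see [D2, §1]). To our knowledge, the remaining odd residual characteristics are new for $r\ge4$.

Our strategy is that of Jacquet's proof of the Jacquet–Ye lemma [J3], which combines the inversion formula of [J2] with a vanishing statement based on supports. Fourier transforms are used in related ways, for other comparisons, in [BP], [MW1] and [MW2]. For symmetric matrices the inversion formula is due to Offen [O]. The new point here is a counterpart on the metaplectic group, which has no ambient vector space on which to take Fourier transforms. We obtain it by moving one row of a matrix past the others.

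Both formulas can be stated with one definition. For a function $f$ on $T_r(F)$, put
$$\mathcal F_mf(t)=\int_F f(t_1,\dots,t_{m-1},x,t_{m+1},\dots,t_r)\,e(-xt_m)\,dx .$$
Put $\tau_0=1$ and, for $1\le m<r$,
$$\tau_m(t)=c_m(t)\,e\Big(\frac{-1}{t_mt_{m+1}}\Big),\qquad c_m(t)=\prod_{i\le m}\gamma(t_it_{m+1}).$$

**Definition 1.1.** A *chain* of length $r$ is a sequence $f_0,\dots,f_r$ of functions on $T_r(F)$ such that, for $1\le m\le r$:

1. as a function of $t_m$, the other variables being fixed, $f_m$ extends to a Schwartz function on $F$;
2. $\mathcal F_mf_m=\tau_{m-1}f_{m-1}$.

The chain is *integral* if, for $0\le m\le r$, $f_m(t)\ne0$ implies $a_m,b_m\in\mathcal O$.

We attach an integral chain to each of $I$ and $J$. Where $a_r$ is a unit, the last term of the chain is the normalized orbital integral of rank $r$. Where $a_{r-1}$ is a unit, it is given by the orbital integral of rank $r-1$. Theorem A then follows by induction from this analogue of Jacquet's vanishing statement.

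**THEOREM B.** *An integral chain whose last term $f_r$ vanishes wherever $a_{r-1}$ is a unit is zero.*

Section 2 constructs the chain for $I$. Section 3 isolates three transformation rules for $\kappa$, from which Section 4 constructs the chain for $J$. Section 5 identifies the transfer factor. Section 6 proves Theorem B and deduces Theorem A. We assume only the defining properties of the cover and standard facts about the Hilbert symbol and the Weil constant.

## 2. The integral $I$

### 2.1. The Hilbert symbol and the Weil constant

The Hilbert symbol $[a,b]$ is symmetric and bimultiplicative. It satisfies $[a,-a]=1$, and $[u,a]=\zeta(u)^{v(a)}$ for $u\in\mathcal O^*$.

For an invertible $Q\in S_m(F)$, the constant $\gamma(Q)$ is defined by Weil's formula [W]: for every Schwartz function $h$ on $F^m$,
$$\int e(u^\top Qu)\Big(\int h(c)\,e(2c^\top u)\,dc\Big)du=\gamma(Q)\,|\det Q|^{-1/2}\int h(c)\,e(-c^\top Q^{-1}c)\,dc.\tag{2.1}$$
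It depends only on the equivalence class of $Q$ and is multiplicative in orthogonal sums. For $m=1$ one has ([W], [M, Proposition 2])
$$\gamma(ab)=\gamma(a)\gamma(b)[a,b],\qquad \gamma(a)=1\ \text{ if }v(a)\text{ is even}.\tag{2.2}$$
Hence $\gamma(a)^2=\zeta(-1)^{v(a)}$ and $\gamma(-a)=\gamma(a)^{-1}$.

Write $\Gamma_i=\gamma(t_1)\cdots\gamma(t_i)$. Since $q$ is odd, a symmetric matrix in $K$ is equivalent to a diagonal matrix of units. Therefore
$$I(t)\neq0\ \Longrightarrow\ \Gamma_r=1.\tag{2.3}$$

### 2.2. The chain attached to $I$

The next proposition is Offen's inversion formula [O], taken one variable at a time. We include its proof. For $r\ge2$ we write $t'=\mathrm{diag}(t_1,\dots,t_{r-1})$.

**Proposition 2.1.** *For $r\ge2$ there is an integral chain $(f^I_m)$ with*
$$f^I_r(t)=\begin{cases}|a_1\cdots a_{r-1}|^{1/2}\,I(t)&\text{if }a_r\in\mathcal O^*,\\ \mathbf 1_{\mathcal O}(a_r)\,|a_1\cdots a_{r-2}|^{1/2}\,I(t')&\text{if }a_{r-1}\in\mathcal O^*.\end{cases}$$

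*Proof.* For a Schwartz function $\varphi$ on $S_m(F)$, put $\hat\varphi(A)=\int\varphi(Y)e(\operatorname{tr}AY)\,dY$. We define Schwartz functions $\varphi_m$ on $S_m(F)$, depending on $t_{m+1},\dots,t_r$. Start from $\varphi_r=\mathbf 1_{S_r(\mathcal O)}=\hat\varphi_r$. For $1\le m<r$ and $y=t_{m+1}$, put
$$\varphi_m(Y)=|y|^{-m/2}\int_{F^m}\varphi_{m+1}\begin{pmatrix}Y+\beta\beta^\top/y&\beta\\ \beta^\top&y\end{pmatrix}e(-2\beta_m/y)\,d\beta .$$
Let $f^I_0(t)$ be the number $\varphi_0=\varphi_1(t_1)$. For $m\ge1$ put
$$f^I_m(t)=|a_1\cdots a_{m-1}|^{1/2}\int_{N_m(F)}\hat\varphi_m\big(n^\top\mathrm{diag}(t_1,\dots,t_m)\,n\big)\,\theta^2(n)\,dn .$$
The map $(n,t_m)\mapsto n^\top\mathrm{diag}(t_1,\dots,t_m)n$ is a homeomorphism from $N_m(F)\times F$ onto the closed set of symmetric matrices with leading minors $a_1,\dots,a_{m-1}$. So the integrand is locally constant and compactly supported in $(n,t_m)$, and $f^I_m$ is Schwartz in $t_m$.

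*The chain relations.* Fourier inversion gives $\mathcal F_1f^I_1=f^I_0$. Let $1\le m<r$. Write an element of $N_{m+1}(F)$ as $\left(\begin{smallmatrix}n&nu\\0&1\end{smallmatrix}\right)$, and put $A=n^\top\mathrm{diag}(t_1,\dots,t_m)n$ and $y=t_{m+1}$. Then
$$\mathcal F_{m+1}f^I_{m+1}(t)=|a_1\cdots a_m|^{1/2}\int_{N_m(F)}H(A)\,\theta^2(n)\,dn,$$
where
$$H(A)=\iint\hat\varphi_{m+1}\begin{pmatrix}A&Au\\u^\top A&x+u^\top Au\end{pmatrix}e(2u_m-xy)\,dx\,du.\tag{2.4}$$
Let $\varepsilon$ be the last basis vector of $F^m$. Fourier inversion in $x$ gives
$$H(A)=\int e(y\,u^\top Au)\left(\iint\varphi_{m+1}\begin{pmatrix}Y&\beta\\\beta^\top&y\end{pmatrix}e\big(\operatorname{tr}AY+2(A\beta+\varepsilon)^\top u\big)\,dY\,d\beta\right)du .$$
Apply (2.1) with $Q=yA$ and $c=A\beta+\varepsilon$. We have $\gamma(Q)=c_m(t)$ and $\det Q=y^ma_m$. Since $\varepsilon^\top A^{-1}\varepsilon=1/t_m$, we also have
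$$c^\top Q^{-1}c=y^{-1}\big(\beta^\top A\beta+2\beta_m+1/t_m\big).$$
After translating $Y$ by $\beta\beta^\top/y$, we obtain $H(A)=|a_m|^{-1/2}\tau_m(t)\hat\varphi_m(A)$. Thus $\mathcal F_{m+1}f^I_{m+1}=\tau_mf^I_m$.

*Integrality.* The function $f^I_r$ vanishes when $a_m\notin\mathcal O$, because $a_m$ is a minor of $n^\top tn$. So does $f^I_m$, which is obtained from $f^I_r$ by operations that keep $t_1,\dots,t_m$ fixed.

If $\varphi_m(Y)\ne0$, descending induction on $m$ gives an $n\in N_r(F)$ such that $n\,\mathrm{diag}(Y,t_{m+1},\dots,t_r)\,n^\top$ is integral. The lower right minor of size $r-m$ of this matrix is $b_m$. Hence $b_m\in\mathcal O$.

*The last term.* The first formula is immediate. If $a_{r-1}$ is a unit, the matrix in (2.4), with $m=r-1$ and $x=t_r$, is integral exactly when $A$, $u$ and $t_r$ are integral. This gives the second formula. ∎

## 3. The metaplectic group

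### 3.1. The cocycle

We use the cocycle $\chi$ of Kazhdan and Patterson [KP], normalized as in [M, p. 112] and [D1, §3.1.1]. Let $B(g)$ be the monomial matrix in $N_r(F)gN_r(F)$. Let $d,t$ be diagonal, $n,n'\in N_r(F)$, $w$ a permutation matrix and $s$ the matrix of a simple transposition. The defining formulas that we need are
$$\chi(d,t)=\prod_{i<j}[d_i,t_j],\qquad\chi(t,w)=1,\qquad\chi(ng,g'n')=\chi(g,g'),$$
$$\chi(t,g)=\chi(t,B(g)),\qquad\chi(s,g)=\chi\big(B(sg)B(g)^{-1},B(g)\big).$$
The function $\kappa$ equals $1$ on $N_r(\mathcal O)$, on $T_r(\mathcal O)$ and on permutation matrices. It satisfies $\kappa(gg')=\kappa(g)\kappa(g')\chi(g,g')$ for $g,g'\in K$.

### 3.2. The function $\kappa$ on the big cell

Let $N_r^-$ be the lower unipotent subgroup. The big cell $\Omega=N_r^-(F)T_r(F)N_r(F)$ consists of the matrices whose leading principal minors $a_i(g)$ are all nonzero. Put $a_0(g)=1$, and let $s_m$ be the matrix of the transposition $(m,m+1)$.

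**Definition 3.1.** A function $\sigma$ on $\Omega$ is *admissible* if it vanishes outside $K$, if $\sigma(1)=1$, and if the following rules hold.

- **(K1)** $\sigma(\ell gn)=\sigma(g)$ for $\ell\in N_r^-(\mathcal O)$ and $n\in N_r(\mathcal O)$.
- **(K2)** $\sigma(dg)=\sigma(g)\prod_i[d_i,a_{i-1}(g)]$ for $d\in T_r(\mathcal O)$.
- **(K3)** If $g,s_mg\in\Omega$, and $a=a_m(g)$, $a'=a_m(s_mg)$, then $\sigma(s_mg)=[aa',a_{m-1}(g)]\,[a,a']\,\sigma(g)$.

**Lemma 3.2.** *The function $\sigma(g)=\kappa(w_0g)$ is admissible.*

*Proof.* Rule (K1) follows from $\chi(n,g)=\chi(g,n)=1$.

Put $d^*=w_0dw_0$ for $d\in T_r(F)$. If $g=\ell tn$, then $B(w_0g)=t^*w_0$. The cocycle identity, together with $\chi(\cdot,w_0)=1$ on $T_r(F)$, gives
$$\chi(d^*,t^*w_0)=\chi(d^*,t^*)=\prod_{i>j}[d_i,t_j]=\prod_i[d_i,a_{i-1}(g)].\tag{3.1}$$
This proves (K2).

For (K3), take $s=w_0s_mw_0$. Then $B(sw_0g)B(w_0g)^{-1}=d^*$, where $d_m=a'/a$, $d_{m+1}=-a/a'$, and the other $d_i$ equal $1$. By (3.1),
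$$\chi(s,w_0g)=[a'/a,a_{m-1}(g)]\,[-a/a',a]=[aa',a_{m-1}(g)]\,[a,a'].\qquad∎$$

If $\sigma$ is admissible in rank $r\ge2$, then $\sigma'(A)=\sigma(\mathrm{diag}(A,1))$ is admissible in rank $r-1$. By (K2), $\sigma(\mathrm{diag}(A,u))=\sigma'(A)$ for every unit $u$.

## 4. The integral $J$

Fix an admissible $\sigma$, and put
$$W(g)=\int_{N_r(F)}\sigma(gn)\,\theta(n)\,dn,\qquad J_\sigma(t)=\int_{N_r^-(F)}W(\ell t)\,\theta(\ell^\top)\,d\ell .$$
For the function of Lemma 3.2, the substitution $\ell=w_0n^{-1}w_0$ gives $J_\sigma=J$.

For fixed $t$, the map $(\ell,n)\mapsto\ell tn$ is a homeomorphism onto a closed set of matrices. Hence $\ell\mapsto W(\ell t)$ has compact support. It is left invariant under $N_r^-(\mathcal O)$ by (K1). Also $W(gn)=\theta(n)^{-1}W(g)$ for $n\in N_r(F)$.

In the rest of this section $r\ge2$.

### 4.1. Partial integrals

For $1\le k\le r$ put
$$\delta_k=b_k/a_{k-1},\qquad D_k=\mathrm{diag}(t_1,\dots,t_{k-1},\ \delta_k,\ -1/t_{k+1},\dots,-1/t_r).$$
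Neither depends on $t_k$. For $\ell\in N_r^-(F)$, let $h_k(\ell)$ be the sum of the entries just below the diagonal in the matrix obtained from $\ell$ by deleting row $k$ and column $k$.

For $1\le m<r$, let $x_m(\xi)=1+\xi E_{m+1,m}$ and $U_m=\{u\in N_r^-(F):u_{m+1,m}=0\}$. Define Schwartz functions on $F$ by
$$X_k(\xi)=\int_{U_k}W\big(u\,x_k(\xi)D_k\big)\,e(h_k(u))\,du\qquad(k<r),$$
$$Y_k(\eta)=\int_{U_{k-1}}W\big(u\,x_{k-1}(\eta)D_k\big)\,e(h_k(u))\,du\qquad(k>1).$$
Write $\hat X(\eta)=\int X(\xi)e(-\xi\eta)\,d\xi$. The next lemma is an instance of the familiar exchange of roots in a Heisenberg group.

**Lemma 4.1.** *For $1<k<r$ we have $\hat X_k=Y_k$. The functions $X_1$ and $Y_r$ are invariant under translation by $\mathcal O$.*

*Proof.* Let $1<k<r$. Let $Z(\xi,\eta)$ be the integral of $W(\ell D_k)e(h_k(\ell))$ over the $\ell$ with $\ell_{k+1,k}=\xi$ and $\ell_{k,k-1}=\eta$, for the product measure on the other entries. It is a Schwartz function on $F^2$. The sum $h_k(\ell)$ contains the entry $\ell_{k+1,k-1}$, and one has
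$$h_k(u\,x_k(\xi))=h_k(u),\qquad h_k(u\,x_{k-1}(\eta))=h_k(u)+\eta\,u_{k+1,k}.$$
Therefore
$$X_k(\xi)=\int Z(\xi,\eta)\,d\eta,\qquad Y_k(\eta)=\int Z(\xi,\eta)\,e(-\xi\eta)\,d\xi .$$
For $z\in\mathcal O$, left translation of $\ell$ by $x_k(z)$ and by $x_{k-1}(z)$ gives
$$Z(\xi+z,\eta)=e(z\eta)Z(\xi,\eta),\qquad Z(\xi,\eta+z)=Z(\xi,\eta).$$
By the first relation, $\int Z(\xi,\eta)e(-\xi\eta_0)\,d\xi$ vanishes unless $\eta\in\eta_0+\mathcal O$. By the second, it equals $Y_k(\eta_0)$ on that coset. Integrating over $\eta$ gives $\hat X_k(\eta_0)=Y_k(\eta_0)$.

The assertions on $X_1$ and $Y_r$ follow by left translation by $x_1(z)$ and $x_{r-1}(z)$, which preserve $h_1$ and $h_r$ respectively. ∎

We define the two missing functions $Y_1$ and $X_r$ by requiring $\hat X_k=Y_k$ for $k=1$ and $k=r$ as well. By the lemma, both are supported in $\mathcal O$. Explicitly,
$$X_r(\xi)=\int_{N_r^-(F)}W(\ell D_r)\,e\big(h_r(\ell)+\xi\,\ell_{r,r-1}\big)\,d\ell.\tag{4.1}$$

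### 4.2. Exchanging two rows

**Lemma 4.2.** *For $1\le m<r$,*
$$Y_{m+1}(t_{m+1}\delta_{m+1})=[a_m,a_{m-1}]\,[t_m,b_m]\ e\Big(\frac{-1}{t_mt_{m+1}}\Big)\,X_m(t_m/\delta_m).$$
*Both sides vanish unless $a_m,b_m\in\mathcal O$.*

*Proof.* Put $p=x_m(t_m/\delta_m)D_m$ and $p'=x_m(t_{m+1}\delta_{m+1})D_{m+1}$. These matrices agree outside the block with indices $m,m+1$. Since $\delta_m=t_mt_{m+1}\delta_{m+1}$, in that block we have
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}\delta_m&0\\t_m&-1/t_{m+1}\end{pmatrix}=\begin{pmatrix}t_m&0\\\delta_m&\delta_{m+1}\end{pmatrix}\begin{pmatrix}1&-1/(t_mt_{m+1})\\0&1\end{pmatrix}.$$
Thus $s_mp=p'n_0$, with $n_0\in N_r(F)$ and $\theta(n_0)=e(-1/(t_mt_{m+1}))$.

The map $u\mapsto u'=s_mus_m$ preserves $U_m$ and its measure, and $h_{m+1}(u')=h_m(u)$. For $g=upn$ with $n\in N_r(F)$ we have $s_mg=u'p'n_0n$. Hence $g,s_mg\in\Omega$, and
$$a_{m-1}(g)=a_{m-1},\qquad a_m(g)=b_m,\qquad a_m(s_mg)=a_m .$$
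If $g\in K$, these minors are integral, which proves the last assertion.

The sign in (K3) is $[a_mb_m,a_{m-1}][b_m,a_m]=[a_m,a_{m-1}][t_m,b_m]$. It does not depend on $u$ or $n$. Consequently
$$W(u'p')=\theta(n_0)\,W(s_mup)=\theta(n_0)\,[a_m,a_{m-1}]\,[t_m,b_m]\,W(up).$$
Multiply by $e(h_m(u))$ and integrate over $U_m$. ∎

### 4.3. The chain attached to $J$

For every $r\ge1$ put
$$\lambda_r(t)=\prod_{i=1}^{r-1}|a_i|\,\Gamma_i\ \cdot\ \prod_{i=1}^{r}[a_i,a_{i-1}].$$

**Proposition 4.3.** *For $r\ge2$ there is an integral chain $(f^J_m)$ with*
$$f^J_r(t)=\begin{cases}\lambda_r(t)\,J_\sigma(t)&\text{if }a_r\in\mathcal O^*,\\ \mathbf 1_{\mathcal O}(a_r)\,\Gamma_{r-1}\,\lambda_{r-1}(t')\,J_{\sigma'}(t')&\text{if }a_{r-1}\in\mathcal O^*.\end{cases}$$

*Proof.* For $1\le k\le r$ put $f^J_k(t)=\rho_kX_k(t_k/\delta_k)$, where
$$\rho_k=[a_{k-1},b_k]\ \prod_{i=1}^{k-1}|a_i|\,\Gamma_i\,[a_i,a_{i-1}]\ \prod_{j=k+1}^r|b_j|\,\gamma(t_j)^{1-j}.$$
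None of $\rho_k$, $\delta_k$ and the function $X_k$ depends on $t_k$. So $f_k^J$ is Schwartz in $t_k$, and
$$\mathcal F_kf^J_k(t)=\rho_k\,|\delta_k|\,Y_k(t_k\delta_k).$$
Put $f_0^J=\mathcal F_1f_1^J$.

*The chain relations.* For $1\le m<r$, the definition of $\rho_k$ gives
$$\frac{\rho_{m+1}|\delta_{m+1}|}{\rho_m}=\Gamma_m\,\gamma(t_{m+1})^m\,[a_m,a_{m-1}]\,[a_m,b_{m+1}]\,[a_{m-1},b_m].$$
Multiplied by $[a_m,a_{m-1}][t_m,b_m]$, this becomes $\Gamma_m\gamma(t_{m+1})^m[a_m,t_{m+1}]$, which is $c_m(t)$ by (2.2). Lemma 4.2 therefore says that $\mathcal F_{m+1}f^J_{m+1}=\tau_mf^J_m$.

*Integrality.* For $0<m<r$ this is part of Lemma 4.2. At the two ends, $f^J_0=\rho_1|\delta_1|Y_1(b_0)$ and $f^J_r=\rho_rX_r(a_r)$, and $Y_1$ and $X_r$ are supported in $\mathcal O$.

*The last term.* Suppose that $a_r$ is a unit, and let $d=\mathrm{diag}(1,\dots,1,a_r)$. Then $t=dD_r$. Replace $\ell$ by $d\ell d^{-1}$ in $J_\sigma(t)$. By (K2) and (4.1), we get $J_\sigma(t)=[a_r,a_{r-1}]X_r(a_r)$. As $\lambda_r=\rho_r[a_r,a_{r-1}]$, this is the first formula.

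Suppose that $a_{r-1}$ is a unit. The matrices $\ell D_rn$ occurring in (4.1) can be written
$$\begin{pmatrix}1&0\\x^\top&1\end{pmatrix}\begin{pmatrix}A&0\\0&1/a_{r-1}\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad A=\ell't'n',\quad x,y\in F^{r-1}.$$
Such a matrix lies in $K$ exactly when $A$, $x$ and $y$ are integral, and $\sigma$ then takes the value $\sigma'(A)$. Hence
$$X_r(\xi)=J_{\sigma'}(t')\iint_{\mathcal O^{r-1}\times\mathcal O^{r-1}}e(\xi x_{r-1}+y_{r-1})\,dx\,dy=\mathbf 1_{\mathcal O}(\xi)\,J_{\sigma'}(t').$$
In this case $\rho_r=\Gamma_{r-1}\lambda_{r-1}(t')$, which gives the second formula. ∎

## 5. Transfer factor

**Lemma 5.1.** *If $a_r$ is a unit, then*
$$|a_1\cdots a_{r-1}|^{1/2}\,\lambda_r(t)^{-1}=\mathfrak t'(t)=\Gamma_r\,\mathfrak t(t).$$

*Proof.* Put $\gamma_i=\gamma(a_i)$ and $\epsilon_i=[a_i,a_{i-1}]$. Then $\gamma_0=\gamma_r=1$, $\gamma_i^4=1$ and $\gamma(t_i)=\gamma_i\gamma_{i-1}\epsilon_i$. With congruences taken modulo $2$,
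$$\frac{\lambda_r}{|a_1\cdots a_{r-1}|}=\prod_{i=1}^r\gamma(t_i)^{r-i}\epsilon_i=\prod_{i=1}^{r-1}\gamma_i^{2(r-i)-1}\prod_{j\equiv r}\epsilon_j=\prod_{j\equiv r}\gamma_j^{-1}\gamma_{j-1}\epsilon_j=\prod_{j\equiv r}\gamma_j^{-2}\gamma(t_j).$$
Taking inverses gives the first equality.

For the second, let $C=|a_1\cdots a_{r-1}|^{-1}\prod_{j=1}^r\gamma_j^2$. The definitions give $\mathfrak t\,\mathfrak t'=C\,\Gamma_r^{-1}$. Since $\gamma(-t_j)^2=\gamma_j^2\gamma_{j-1}^2$, they also give $\mathfrak t'^2=C$. Thus $\mathfrak t'=\Gamma_r\mathfrak t$. ∎

**Remark 5.2 (the sign).** Take $F=\mathbb F_3((\varpi))$ and $t=\mathrm{diag}(\varpi,-\varpi^{-1})$. Put $\omega=\Psi(\varpi^{-1})$, a primitive cube root of unity. The two terms of $J(t)$ come from $g=\left(\begin{smallmatrix}\varpi&c\\c&0\end{smallmatrix}\right)$ with $c=\pm1$. Rules (K1)–(K3) give $\kappa(w_0g)=\zeta(c)$, in agreement with Kubota's formula as quoted in [D1]. Therefore
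$$I(t)=\omega+\omega^2=-1,\qquad J(t)=\omega-\omega^2,\qquad\sqrt3\,\gamma(\varpi)=1+2\omega^2=\omega^2-\omega .$$
So $J(t)/I(t)=\sqrt3\,\gamma(\varpi)=\mathfrak t(t)$, whereas the factor printed in [D1] is its negative. For $r=3$ and $a_3$ a unit, our $\mathfrak t'$ is $|t_1|^{-1}|t_2|^{-1/2}\gamma(t_1)\gamma(-t_3)$. This is Mao's original factor, as quoted in the introduction of [D1].

In general the printed factors are the complex conjugates of ours. The integral $I(t)$ is real, as one sees by conjugating $n$ by $\mathrm{diag}(1,-1,1,\dots)$. Complex conjugation therefore turns Theorem A into the printed formula for the integral $J$ formed with $\theta^{-1}$.

## 6. The identity follows from a uniqueness statement

### 6.1. Supports of chains

To argue by induction on the length, we enlarge the class of chains in this subsection. We allow $e$ to be any character of conductor $\mathcal O$. We allow the $c_m$ to be any nowhere vanishing functions such that
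$$u\mapsto c_m(ut)/c_m(t)\ \text{ is a character of }T_r(\mathcal O)\text{ for every }t.\tag{6.1}$$
The original $c_m$ have this property by (2.2). A chain is *bounded* if, for each $m$, $a_m$ and $b_m$ are bounded on the set where $f_m\ne0$.

The operator $\mathcal F_j$ is injective and acts only on the $j$-th variable. Hence the projection of $\{f_j\ne0\}$ to the first $i$ coordinates is the same for all $j\ge i$. Likewise, its projection to the last $i$ coordinates is the same for all $j\le r-i$. For a nonzero bounded chain we can therefore define integers
$$\mu_i=\min\{v(t_1\cdots t_i):f_j(t)\ne0\}\qquad(\text{any }j\ge i),$$
$$\nu_i=\min\{v(t_{r-i+1}\cdots t_r):f_j(t)\ne0\}\qquad(\text{any }j\le r-i).$$

Three operations produce new bounded chains.

- Fixing $t_2,\dots,t_r$ gives a chain $(f_0,f_1)$ of length $1$.
- Fixing $t_1$ gives a chain $(\tau_1f_1,f_2,\dots,f_r)$ of length $r-1$.
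- Reversing the order of the variables gives a chain $(f_r,\tau_{r-1}f_{r-1},\dots,\tau_1f_1,f_0)$ for the character $e^{-1}$ and the functions $c_{r-m}^{-1}$. This follows from Fourier inversion. Reversal exchanges $\mu_i$ and $\nu_i$.

**Proposition 6.1.** *Every nonzero bounded chain satisfies $\mu_r+\nu_r\le0$. If equality holds, then*
$$\nu_{r-1}=\nu_r+\mu_1,\qquad\mu_{r-1}=\mu_r+\nu_1,\qquad r\mu_1\le\mu_r,\qquad r\nu_1\le\nu_r .$$

*Proof.* If $r=1$, the nonzero Schwartz function $f_1$ is supported in $\varpi^{\mu_1}\mathcal O$ and invariant under $\varpi^{-\nu_1}\mathcal O$. So $\mu_1+\nu_1\le0$, and the other assertions are trivial.

Let $r\ge2$. First fix $(t_2,\dots,t_r)$ at a value where the minimum $\nu_{r-1}$ is attained. The resulting chain of length $1$ is nonzero, and its two invariants are at least $\mu_1$ and $\nu_r-\nu_{r-1}$. Hence $\mu_1+\nu_r\le\nu_{r-1}$.

Next, fix instead $t_1$ at a value where $\mu_1$ is attained. The resulting chain of length $r-1$ is nonzero, and its invariants satisfy $\mu'_{r-1}\ge\mu_r-\mu_1$ and $\nu'_i\ge\nu_i$. By induction,
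$$\mu_r+\nu_r\ \le\ \mu_r-\mu_1+\nu_{r-1}\ \le\ \mu'_{r-1}+\nu'_{r-1}\ \le\ 0 .$$

Suppose now that $\mu_r+\nu_r=0$. All these inequalities are then equalities. In particular $\nu'_{r-1}=\nu_{r-1}=\nu_r+\mu_1$, and reversal gives $\mu_{r-1}=\mu_r+\nu_1$. The shorter chain is also in the case of equality, so
$$(r-1)\nu_1\le(r-1)\nu_1'\le\nu'_{r-1}=\nu_r+\mu_1 .$$
Put $A=r\mu_1-\mu_r$ and $A^*=r\nu_1-\nu_r$. The last inequality says that $(r-1)A^*\le A$. Reversal gives $(r-1)A\le A^*$. For $r\ge3$ these two inequalities force $A\le0$ and $A^*\le0$, as required.

It remains to treat $r=2$, where $A=A^*=\mu_1+\nu_1$. Consider $x,y$ with $v(x)=\mu_1$ and $v(y)=\nu_1$.

The function $f_2(x,\cdot)$ is supported in $\varpi^{\mu_2-\mu_1}\mathcal O=\varpi^{-\nu_1}\mathcal O$. Its Fourier transform $(\tau_1f_1)(x,\cdot)$ therefore takes a constant value $\phi(x)$ on $\varpi^{\nu_1}\mathcal O$. It vanishes elsewhere by the definition of $\nu_1$. Since $\mu_1$ is attained, $\phi$ is not identically zero. Similarly $f_0(\cdot,y)$ is supported in $\varpi^{-\mu_1}\mathcal O$, so $f_1(\cdot,y)$ takes a constant value $\phi'(y)$ on $\varpi^{\mu_1}\mathcal O$. Thus
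$$\phi(x)=c_1(x,y)\,e\big(-1/(xy)\big)\,\phi'(y)\qquad(v(x)=\mu_1,\ v(y)=\nu_1).$$
It follows that $\phi$ and $\phi'$ vanish nowhere.

By (6.1), $c_1$ is, on this set, a function of $x$ times a function of $y$. Hence $e(\varpi^{-A}uw)$, for units $u$ and $w$, is a function of $u$ times a function of $w$. Dividing its values at $u=1$ and $u=-1$, we see that $e(2\varpi^{-A}w)$ does not depend on the unit $w$. As $q\ge3$, every element of $\mathcal O$ is a difference of two units. So $e$ is trivial on $\varpi^{-A}\mathcal O$, and $A\le0$. ∎

*Proof of Theorem B.* A nonzero integral chain has $\mu_i,\nu_i\ge0$ for all $i$. Proposition 6.1 gives $\mu_r=\nu_r=0$, and then $\mu_{r-1}=\nu_1\le0$. Hence $f_r$ is nonzero at some point where $a_{r-1}$ is a unit. ∎

### 6.2. Proof of Theorem A

We show by induction on $r$ that, for every admissible $\sigma$ and every $t$,
$$\lambda_r(t)\,J_\sigma(t)=|a_1\cdots a_{r-1}|^{1/2}\,I(t).\tag{6.2}$$
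For $r=1$ both sides equal $\mathbf 1_{\mathcal O^*}(t_1)$.

Let $r\ge2$. By Propositions 2.1 and 4.3, $(f^J_m-f^I_m)$ is an integral chain. Where $a_{r-1}$ is a unit, the induction hypothesis for $\sigma'$ gives $f^J_r=\Gamma_{r-1}f^I_r$. By (2.3) in rank $r-1$, we have $\Gamma_{r-1}=1$ at any such point where $f^I_r\ne0$. So $f^J_r-f^I_r$ vanishes wherever $a_{r-1}$ is a unit.

Theorem B now gives $f^J_r=f^I_r$ everywhere. Where $a_r$ is a unit this is (6.2), and elsewhere both sides of (6.2) vanish.

Finally take $\sigma(g)=\kappa(w_0g)$. Lemma 5.1 turns (6.2) into $J(t)=\mathfrak t'(t)I(t)$. The same lemma and (2.3) give $\mathfrak t'(t)I(t)=\mathfrak t(t)I(t)$. ∎

**Remark 6.2.** Do also considers the integrals $I(t,\underline\alpha)$ and $J(t,\underline\alpha)$ obtained by replacing $\theta$, in $I$ and in $J_\sigma$, by $\theta_{\underline\alpha}(n)=e(\sum_i\alpha_in_{i-1,i})$, with units $\alpha_2,\dots,\alpha_r$. These are covered by (6.2).

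Choose $d\in T_r(\mathcal O)$ with $d_{i-1}/d_i=\alpha_i$, and put $\sigma^d(g)=\sigma(gd)\prod_i[d_i,a_i(g)]$. This function is admissible. Indeed, replacing $g$ by $gd$ leaves the sign in (K2) unchanged and multiplies the sign in (K3) by $[aa',d_m]$, which the extra product cancels. Conjugating the variables by $d$ and using (K2) gives
$$I(t,\underline\alpha)=I(d^{-2}t),\qquad J(t,\underline\alpha)=\prod_{i=2}^r[\alpha_i,a_{i-1}]\cdot J_{\sigma^d}(d^{-2}t).$$
Theorem A therefore holds for these integrals, with both transfer factors multiplied by $\prod_{i=2}^r[\alpha_i,a_{i-1}]$.
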